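\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\sU}{\mathsf{U}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Di}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\convdis}{\xrightarrow{\ d\ }}

\begin{document}
\title{Graph limits of random unlabelled $k$-trees of growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uniform unlabelled $k$-tree with $n$ hedra when $k$ depends arbitrarily on $n$. Its convergence to the Brownian tree, proved by Jin and Stufler for fixed $k$, holds if and only if $k\log k=o(\sqrt n)$. At the threshold, the diameter and the distances between random vertices converge without rescaling to rounded distances of the Brownian tree. Beyond it, the diameter is $2$ with high probability. We also prove a tail bound for the diameter whose constants depend on neither $n$ nor $k$.
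\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{$k$-tree} is a graph that can be grown from a $k$-clique by repeatedly adding a vertex whose neighbours form a $k$-clique. Its $k$-cliques are called \emph{fronts} and its $(k+1)$-cliques \emph{hedra}. We let $\sU_{n,k}$ denote a uniformly chosen isomorphism class of $k$-trees with $n$ hedra. We write $d_{\sU_{n,k}}$ for its graph distance and $\mu_{n,k}$ for the uniform measure on its $n+k$ vertices.

Unlabelled $k$-trees were counted by Gainer-Dewar~\cite{Gai} and by Gainer-Dewar and Gessel~\cite{GG}, and asymptotically by Drmota and Jin~\cite{DJ}. Building on Stufler's work on the rooted case~\cite{SENR}, Jin and Stufler~\cite{JS} proved that $\sU_{n,k}$ has the Brownian tree as its scaling limit and that its diameter has sub-Gaussian tails. For labelled $k$-trees, typical distances were found by Darrasse and Soria~\cite{DS}, and the scaling limit by Drmota, Jin and Stufler~\cite{DJS}. Castellv\'i and Stufler~\cite{CS} later treated labelled chordal graphs of bounded tree-width. All these limit theorems keep the tree-width fixed. Cooper, Frieze and Uehara~\cite{CFU} allow $k=o(\log^{1/3}n)$, but for a different, recursively grown model of logarithmic height. We are not aware of earlier results on distances in uniform $k$-trees of growing dimension.

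In the present work $k=k_n$ is an arbitrary sequence of positive integers. This raises two difficulties. First, the symmetries of a $k$-tree involve $(k+1)!$ permutations of colours, and these can no longer be discarded one at a time by comparing radii of convergence. We bound all of them simultaneously by inequalities between coefficients. Second, one unit of graph distance corresponds to about $k\log k$ hedra, so the law of large numbers behind the scaling limit eventually fails. We use an exact formula for distances to find where it fails and what replaces it.

Let $(\cT,d_\cT,\mu_\cT)$ be the Brownian tree in Aldous' normalization, that is, the real tree coded by \emph{twice} a standard Brownian excursion. Let $B(z)$ be the power series defined by
\begin{equation}\label{eq:B}
B(z)=z\exp\Big(k\sum_{i\ge1}\frac{B(z^i)}{i}\Big),
\end{equation}
and let $\rho_k$ be its radius of convergence. We set
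\[
H_k=\sum_{i=1}^k\frac1i,\qquad \gamma_k=1+k\sum_{i\ge2}B'(\rho_k^i)\rho_k^i,\qquad c_k=kH_k\sqrt{\gamma_k}.
\]
Our first result extends the scaling limit to the largest possible range of dimensions.

\begin{theorem}\label{te:A}
If $k\log k=o(\sqrt n)$, then
\[
(\sU_{n,k},\,c_kn^{-1/2}d_{\sU_{n,k}},\,\mu_{n,k})\convdis(\cT,d_\cT,\mu_\cT)
\]
in the Gromov--Hausdorff--Prokhorov sense. For every other sequence $k=k_n$, no deterministic rescaling of $\sU_{n,k}$ converges in distribution to $\cT$, even in the Gromov--Hausdorff sense.
\end{theorem}

The condition is equivalent to $k=o(\sqrt n/\log n)$. The case of constant $k$ is \cite[Thm.~1.1]{JS}, which our proof does not use. (The diameter formulas in the arXiv version of~\cite{JS} refer to the tree coded by the excursion itself. With that convention the constant should be $c_k/2$, as in~\cite{DJS}.)

Our second result describes the remaining dimensions. We write $\Di(\cdot)$ for the diameter.

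\begin{theorem}\label{te:B}
Suppose that $k\log k/\sqrt n\to a\in(0,\infty]$.
\begin{enumerate}
\item Let $a<\infty$ and fix $m\ge2$. Let $v_1,\dots,v_m$ be independent uniform vertices of $\sU_{n,k}$, and let $\xi_1,\dots,\xi_m$ be independent samples from $\mu_\cT$. Then, jointly,
\[
\Di(\sU_{n,k})\convdis1+\Big\lceil\frac{\Di(\cT)}a\Big\rceil,\qquad
\big(d_{\sU_{n,k}}(v_i,v_j)\big)_{i<j}\convdis\Big(1+\Big\lceil\frac{d_\cT(\xi_i,\xi_j)}a\Big\rceil\Big)_{i<j}.
\]
\item If $a=\infty$, then $\Di(\sU_{n,k})=2$ with high probability.
\end{enumerate}
\end{theorem}

For example, $d_\cT(\xi_1,\xi_2)$ has the Rayleigh distribution. So if $k\sim2a\sqrt n/\log n$, then
\[
\bP\big(d_{\sU_{n,k}}(v_1,v_2)\ge x+2\big)\to\exp(-a^2x^2/2),\qquad x=0,1,2,\dots
\]

The third result makes the tail bound of \cite[Thm.~1.2]{JS} uniform in the dimension.

\begin{theorem}\label{te:C}
There are absolute constants $C,c>0$ such that for all integers $n,k,x\ge1$ with $kx\le n$,
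\[
\bP(\Di(\sU_{n,k})\ge x+2)\le C\exp\Big(-c\,\frac{(kx\Lambda)^2}{n}\Big),\qquad \Lambda=1+\log\min\Big(k,\frac n{kx}\Big).
\]
If $kx>n$, the probability is zero.
\end{theorem}

The term $n/(kx)$ cannot be removed from the minimum. Indeed, there are at most $(4k)^n$ unlabelled $k$-trees with $n$ hedra (see Section~\ref{sec:gf}), and one of them, the $k$-th power of a path, has diameter at least $n/k$. For large $k$ this rules out a bound of the form $C\exp(-cn\log^2k)$ at $x=\lfloor n/(2k)\rfloor$.

Theorem~\ref{te:C} implies that all moments converge in the limits above. For instance, if $k\to\infty$ and $k\log k=o(\sqrt n)$, then for each $p\ge1$
\[
\bE[\Di(\sU_{n,k})^p]\sim\Big(\frac{\sqrt n}{k\log k}\Big)^p\,\bE[\Di(\cT)^p].
\]
The three theorems also hold for uniform labelled $k$-trees, with $\gamma_k$ replaced by $1$. Both facts are verified in Section~\ref{sec:conclusion}.

Several ingredients come from earlier work. Coloured coding trees are due to~\cite{Gai,GG}. Studying an unlabelled tree through the fixed points of a random automorphism is the method of Panagiotou and Stufler~\cite{PS}, and we follow the unrooted version in~\cite{SPE}. The role of $kH_k$ as a mean renewal time along paths is known from~\cite{DS,DJS,SENR}. The main new points are the bounds on symmetries in Section~\ref{sec:sym}, which are uniform in $k$, and the control of all paths at once up to and beyond the threshold.

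\section*{Notation}
We write $[n]=\{1,\dots,n\}$ and $\fS_n$ for the symmetric group on $[n]$. The letters $C$ and $c$ stand for positive absolute constants that may change between occurrences. For power series, $P\preceq Q$ means that each coefficient of $P$ is at most the corresponding coefficient of $Q$. Limits refer to $n\to\infty$, and $X_n=o_p(t_n)$ means that $X_n/t_n\to0$ in probability. Geometric random variables take values in $\{1,2,\dots\}$.

\section{Coding trees and colour words}

\subsection{The correspondence of Gainer-Dewar and Gessel}\label{sec:bij}

A \emph{coding tree} with colour set $I$ is a tree whose vertices are properly divided into black and white ones. The black vertices carry distinct labels. The white vertices carry colours from $I$, in such a way that each black vertex has exactly one neighbour of each colour. Unless stated otherwise, $I=[k+1]$ and the labels form the set $[n]$ with $n\ge1$.

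The vertices of a $k$-tree have a proper colouring by $[k+1]$, which is unique up to renaming the colours. Fix such a colouring, give each front the colour that it lacks, and label the hedra. The incidence graph of hedra (black) and fronts (white) is then a coding tree $T$. The $k$-tree $K(T)$ is recovered from $T$ as follows:
\begin{itemize}
\item its vertices of colour $i$ correspond to the components of $T$ that remain after deleting the white vertices of colour $i$;
\item a vertex lies in precisely those hedra and fronts that belong to its component;
\item two vertices are adjacent if and only if they lie in a common hedron.
\end{itemize}
These properties follow by induction on the number of hedra. The group $\fS_n\times\fS_{k+1}$ acts on coding trees by relabelling and recolouring, and $T\mapsto K(T)$ induces a bijection from the orbits to the unlabelled $k$-trees with $n$ hedra. See~\cite{GG} and \cite[Sec.~2.1]{JS}.

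\subsection{Distances}

For hedra $h,h'$, let $w(h,h')$ be the word formed by the colours of the white vertices on the path from $h$ to $h'$ in $T$. For a word $w$ and an integer $0\le q<k$, let $\beta_q(w)$ be the least number of consecutive blocks into which $w$ can be cut so that each block uses at most $k-q$ colours. The empty word counts as one block. We set $\beta=\beta_0$. Writing $|w|$ for the length of $w$, we have
\begin{equation}\label{eq:trivial}
\beta(w)\le\max(1,\lceil|w|/k\rceil).
\end{equation}
The next lemma is a closed form of the distance algorithm of Darrasse and Soria~\cite{DS}.

\begin{lemma}\label{le:dist}
Let $h,h'$ be hedra of $K=K(T)$, and let $u\in h$ and $v\in h'$. Then
\[
|d_K(u,v)-\beta(w(h,h'))|\le1.
\]
Suppose that $h\neq h'$, that $u$ is not in the first front on the path from $h$ to $h'$, and that $v$ is not in the last. Then $d_K(u,v)=1+\beta(w(h,h'))$. In particular, for $n\ge2$,
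\[
\Di(K)=1+\max_{h,h'}\beta(w(h,h')).
\]
\end{lemma}

\begin{proof}
The case $h=h'$ is clear. Otherwise let $\phi_1,\dots,\phi_\ell$ be the fronts on the path, let $i_1,\dots,i_\ell$ be their colours, and let $b=\beta(i_1\cdots i_\ell)$. By Section~\ref{sec:bij}, the fronts $\phi_s,\dots,\phi_t$ have a common vertex if and only if $i_s\cdots i_t$ misses a colour.

Choose such a common vertex for each of the $b$ blocks of an optimal cutting. The vertices chosen for consecutive blocks lie in a common hedron. The first lies in $h$ and the last in $h'$. Hence $d_K(u,v)\le b+1$.

Conversely, let $u=u_0,\dots,u_d=v$ be a shortest path. The union of the subtrees of $T$ corresponding to $u_0,\dots,u_d$ is connected and contains $h$ and $h'$, so it contains every $\phi_t$. For each $j$, the set $\{t:u_j\in\phi_t\}$ is a possibly empty interval on which the word misses a colour. These intervals cover $[\ell]$, and trimming them to a partition gives $b\le d+1$. Under the additional assumptions, the intervals of $u_0$ and $u_d$ are empty, so $b\le d-1$.
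\end{proof}

The quantities $\beta_q$ allow us to ignore short pieces at the ends of a word.

\begin{lemma}\label{le:ends}
If $1\le q<k$ and $|w'|,|w'''|\le m$, then $\beta(w'w''w''')\le\beta_q(w'')+\lfloor6m/q\rfloor$.
\end{lemma}

\begin{proof}
Cut $w''$ into $\beta_q(w'')$ blocks with at most $k-q$ colours each. If $2m\le q$, add $w'$ to the first block and $w'''$ to the last. No block then has more than $k$ colours. If $2m>q$, cut $w'$ and $w'''$ into blocks of length at most $k$. This adds at most $2\lceil m/k\rceil\le2m/k+2\le6m/q$ blocks.
\end{proof}

\subsection{Coupon collecting}

A \emph{random word on $f\ge2$ colours} has a uniform first letter, and each later letter is uniform among the $f-1$ colours that differ from its predecessor.

\begin{lemma}\label{le:coupon}
Let $w$ be a random word of length $\ell\ge0$ on $f$ colours, where $2\le f\le k+1$.
\begin{enumerate}
\item For all integers $1\le q<k$ and $x\ge1$,
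\[
\bP(\beta_q(w)>x)\le\exp\Big(\frac{q\ell}k-xq\log\frac k{3q}\Big).
\]
\item Let $f=k+1$, $t\ge\max(\ell,1)$ and $0<\epsilon\le1$. With probability at least $1-3\exp(-\epsilon^2t/(32k))$,
\[
\frac{\ell-\epsilon t}{kH_k}\le\beta(w)\le\Big\lceil\frac{\ell+\epsilon t}{kH_k}\Big\rceil.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An optimal cutting is obtained by making each block in turn as long as possible. Extend $w$ to an infinite random word and let $S_x$ be the total length of its first $x$ blocks. Then $\beta_q(w)>x$ if and only if $S_x<\ell$.

Suppose first that $f=k+1$. When the current block contains $i$ colours, the next letter is new with probability $(k+1-i)/k$. So the block lengths are independent copies of $\sum_{m=q+1}^kY_m$, where the $Y_m$ are independent and geometric with parameters $m/k$. For smaller $f$ the probability of a new letter is $(f-i)/(f-1)\le(k+1-i)/k$. Thus $S_x$ is stochastically larger, and possibly infinite. We may therefore assume $f=k+1$ in both parts.

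(1) For $\lambda=q/k$ we have
\[
\bE[e^{-\lambda Y_m}]=\frac{m/k}{e^\lambda-1+m/k}\le\frac m{m+q}\le\exp\Big(-\frac q{m+q}\Big).
\]
Moreover $\sum_{m=q+1}^k\frac1{m+q}\ge\log\frac{k+q+1}{2q+1}\ge\log\frac k{3q}$. Now use $\bP(S_x<\ell)\le e^{\lambda\ell}\,\bE[e^{-\lambda S_x}]$.

(2) Here $q=0$ and $\bE[S_x]=xkH_k$. Let $|\lambda|\le1/(4k)$ and $u=(1-e^{-\lambda})k/m$. Then $u\le\lambda k/m$ and $|u|\le e^{1/4}|\lambda|k/m<1/2$. Hence
\[
\log\bE[e^{\lambda Y_m}]=-\log(1-u)\le u+u^2\le\lambda k/m+2\lambda^2k^2/m^2.
\]
Summing over $m$ gives $\log\bE[e^{\lambda(S_x-xkH_k)}]\le4\lambda^2k^2x$.

If the upper inequality fails, then $S_x\le xkH_k-\epsilon t$ for $x=\lceil(\ell+\epsilon t)/(kH_k)\rceil$. If the lower one fails, then $S_x\ge xkH_k+\epsilon t$ for $x=\lfloor(\ell-\epsilon t)/(kH_k)\rfloor$. In both cases $1\le x\le2t/k+1$. Markov's inequality with $\lambda=\mp\epsilon/(16k)$ bounds each probability by $\exp(1/64-\epsilon^2t/(32k))$.
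\end{proof}

\section{Labelled coding trees}

We use the following classical facts.

\begin{lemma}[\cite{A2,A3,ADJ,Sz}]\label{le:cayley}
Let $\mathsf C_r$ be a uniform tree with vertex set $[r]$. Equipped with the uniform measure and with distances divided by $\sqrt r$, it converges in distribution to $\cT$ in the Gromov--Hausdorff--Prokhorov sense as $r\to\infty$. For all $r\ge1$ and $y\ge0$ we have $\bP(\Di(\mathsf C_r)\ge y)\le C\exp(-cy^2/r)$. The laws of $\Di(\cT)$ and $d_\cT(\xi_1,\xi_2)$ have densities.
\end{lemma}

Let $S$ be a coding tree, rooted at a black vertex $o$. Joining each other black vertex to its grandparent gives a tree $A=A(S,o)$ on the black vertices. The vertex closest to $o$ on the path from $h$ to $h'$ in $S$ is either black or white, and accordingly
\begin{equation}\label{eq:wA}
|w(h,h')|\in\{d_A(h,h'),\,d_A(h,h')-1\}.
\end{equation}
The \emph{shape} of $S$ is the tree obtained by erasing the colours and keeping the labels. We let $r!\,a_f(r)$ denote the number of coding trees with $f$ given colours and label set $[r]$. For $r=0$, such a tree is a single white vertex. Note that $a_0(1)=1$, and $a_0(r)=0$ for $r\ne1$.

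\begin{lemma}\label{le:lab}
For $f\ge1$ and $r\ge0$,
\begin{equation}\label{eq:a}
a_f(r)=\frac{f\,((f-1)r+1)^{r-2}}{r!}.
\end{equation}
Now let $f,r\ge2$. Let $\sS$ be a uniform coding tree with $f$ colours and label set $[r]$, and let $o\in[r]$ be uniform and independent of $\sS$.
\begin{enumerate}
\item The law of the unrooted tree $A(\sS,o)$ has a density $\psi$ with respect to the law of $\mathsf C_r$, and $\operatorname{Var}\psi(\mathsf C_r)\le e^3/r$.
\item Given $o$ and the shape of $\sS$, each word $w(h,h')$ is a random word on $f$ colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula~\eqref{eq:a} is clear for $r\le1$. Let $r\ge2$ and fix $o$. A coding tree is specified by $A$ together with the colour of the white parent of each black vertex $h\ne o$. There are $f$ choices for this colour if $h$ is adjacent to $o$ in $A$, and $f-1$ choices otherwise. So $A$ arises from $f^{\deg o}(f-1)^{r-1-\deg o}$ coding trees. The letter $o$ appears $\deg o-1$ times in the Pr\"ufer code of $A$. Summing over all codes gives $f(f+(f-1)(r-1))^{r-2}$, which proves~\eqref{eq:a}.

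Put $\theta=f/(f-1)\in(1,2]$, and let $N_v$ be the number of appearances of $v$ in the Pr\"ufer code of $\mathsf C_r$. Averaging over $o$ gives $\psi(\mathsf C_r)=r^{-1}\sum_v\theta^{N_v}/\bE[\theta^{N_1}]$. We have $\bE[\theta^{N_1}]\ge1$ and $\bE[\theta^{2N_1}]\le(1+3/r)^{r-2}\le e^3$. Also
\[
\bE[\theta^{N_1+N_2}]=\big(1+2(\theta-1)/r\big)^{r-2}\le\bE[\theta^{N_1}]^2,
\]
so the covariances are non-positive. This proves (1).

For (2), consider the $t$-th white vertex on the path from $h$ to $h'$. We may apply any permutation that fixes its colour to the part of the tree that it separates from $h$. This is a bijection that preserves the shape and the first $t$ letters. Hence the next letter is conditionally uniform among the other $f-1$ colours. The first letter is uniform by symmetry.
\end{proof}

By~\eqref{eq:a} and Stirling's formula, $a_{j+1}(r)$ lies within absolute constant factors of $(ej)^rj^{-1}r^{-5/2}$ for $j,r\ge1$. Also $a_{j+1}(0)=j+1$. Therefore
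\begin{equation}\label{eq:stirling}
cn^{-4}(ej)^r\le a_{j+1}(r)\le Cn\,(ej)^r\qquad(1\le j\le n,\ 0\le r\le n).
\end{equation}

\section{A uniform decomposition of symmetries}\label{sec:sym}

\subsection{Generating functions}\label{sec:gf}

A \emph{branch} is a coding tree rooted at a white vertex of degree one. Unlabelled branches with a given root colour are counted by $B(z)$, where $z$ marks black vertices. Unlabelled coding trees rooted at a white vertex of given colour and arbitrary degree are multisets of branches. They are counted by $W(z)=\exp(\sum_{i\ge1}B(z^i)/i)$, and \eqref{eq:B} is the relation $B=zW^k$. We set
\[
F(z)=\exp\Big(\sum_{i\ge2}\frac{B(z^i)}i\Big).
\]
A branch with $t$ black vertices can be encoded by a plane tree with $t$ vertices and a choice among $k$ colours for each edge. Thus
\begin{equation}\label{eq:catalan}
[z^t]B(z)\le\frac1t\binom{2t-2}{t-1}k^{t-1}\le(4k)^{t-1}.
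\end{equation}
Every coding tree has a white leaf, so this also bounds the number $u_{t,k}$ of unlabelled $k$-trees with $t$ hedra. The first inequality in~\eqref{eq:catalan} yields $B(z)\le2z$ for $0\le z\le1/(4k)$. For $z_0=1/(2\sqrt k)$ it follows that $\log F(z_0)\le\sum_{i\ge2}z_0^i\le1/(2k)$. Hence, for all integers $p,s\ge0$,
\begin{equation}\label{eq:F}
[z^s]F(z)^p\le e^{p/(2k)}(2\sqrt k)^s.
\end{equation}

\subsection{Cores and decorations}

A \emph{symmetry} is a triple $(T,\sigma,\pi)$, where $T$ is a coding tree and $(\sigma,\pi)\in\fS_n\times\fS_{k+1}$ fixes $T$. By the orbit--stabilizer theorem, each orbit of coding trees accounts for exactly $n!(k+1)!$ symmetries. We may therefore take a uniform symmetry $(\sT,\boldsymbol\sigma,\boldsymbol\pi)$ and set $\sU_{n,k}=K(\sT)$.

A symmetry induces an automorphism of the underlying tree that preserves the black and white classes. It cannot reverse an edge, so it fixes the centre of the tree pointwise. Its fixed vertices therefore form a non-empty subtree, which we call the \emph{core}. A white neighbour of a fixed black vertex is fixed if and only if $\pi$ fixes its colour. So the core is a coding tree whose colours are the fixed points of $\pi$. If there are $f$ such colours and $r$ fixed hedra, it has $(f-1)r+1$ white vertices.

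The \emph{decoration} of a core vertex consists of the components of the complement of the core that are attached to it, together with the restriction of $\sigma$ to their labels. Its \emph{size} is its number of black vertices. Let $n!\,Z_\pi(r)$ be the number of symmetries with colour permutation $\pi$ and exactly $r$ fixed hedra.

\begin{lemma}\label{le:dec}
Let $\pi$ have $f$ fixed points. There are series $F_\pi\preceq F$ and $G_\pi\preceq F^{k+1-f}$, with non-negative coefficients and constant term $1$, such that
\begin{equation}\label{eq:Z}
Z_\pi(r)=a_f(r)\,[z^{n-r}]F_\pi(z)^{(f-1)r+1}G_\pi(z)^r\le a_f(r)\,[z^{n-r}]F(z)^{kr+1}.
\end{equation}
Equality holds for $\pi=\id$. Given $\boldsymbol\pi$ and the set of fixed hedra, the core is a uniform coding tree with the corresponding colours and labels. Given $\boldsymbol\pi=\id$ and the core, the sizes of the decorations of its white vertices are exchangeable.
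\end{lemma}

\begin{proof}
Let $F_\pi$ and $G_\pi$ be the exponential generating series of the possible decorations of a white and a black core vertex. (If $f=0$, set $F_\pi=1$.) The series $F_\pi$ does not depend on the colour of the vertex, because a transposition of two fixed colours commutes with $\pi$. A symmetry is assembled from its core and arbitrary decorations by distributing the remaining labels. This proves the equality in~\eqref{eq:Z}. The number of ways to complete a given core depends only on $\pi$ and $r$. If the sizes of the white decorations are prescribed, it is a symmetric function of these sizes. This proves the last two assertions.

To bound the series we use the following consequence of the orbit--stabilizer theorem. An unlabelled coloured object of size $t$ that is invariant under a given recolouring gives rise to exactly $t!$ pairs of a labelled version and a relabelling that undoes the recolouring. Other objects give rise to none.

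The decoration of a white vertex is a set of branches that are permuted in cycles of lengths $i\ge2$. Consider a cycle of $i$ branches of size $t$ on a given set of $it$ labels, with one branch distinguished as the first. There are $(it)!/t!^i$ ways to distribute the labels, and $t!^{i-1}$ ways to choose the restrictions of $\sigma$ to the first $i-1$ label sets. It remains to choose the first branch together with the restriction of $\sigma^i$ to it. There are at most $t!\,[z^t]B$ choices, with equality if $\pi=\id$. Forgetting which branch is first, we see that cycles of length $i$ have generating series $\preceq B(z^i)/i$. The exponential formula gives $F_\pi\preceq F$ and $F_{\id}=F$.

The decoration of a black vertex contains one white-rooted tree for each colour moved by $\pi$. A $\pi$-invariant unlabelled family of this kind is determined by one member for each cycle of $\pi$. Thus $G_\pi\preceq\prod W(z^\ell)$, where $\ell$ runs over the lengths of the non-trivial cycles of $\pi$. For $\ell\ge2$,
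\[
\log W(z^\ell)=\ell\sum_{i\ge1}\frac{B(z^{\ell i})}{\ell i}\preceq\ell\log F(z).
\]
The lengths add up to $k+1-f$. Hence $G_\pi\preceq F^{k+1-f}$ and $G_{\id}=1$. The inequality in~\eqref{eq:Z} follows.
\end{proof}

\subsection{Typical symmetries}

Let $R$ be the number of fixed hedra of the uniform symmetry, and let $M$ be the largest size of a decoration. With $Z=\sum_{\pi,r}Z_\pi(r)=(k+1)!\,u_{n,k}$, we have $\bP(\boldsymbol\pi=\pi,R=r)=Z_\pi(r)/Z$. Since $Z\ge Z_{\id}(n)=a_{k+1}(n)$, the bounds \eqref{eq:stirling}, \eqref{eq:F} and \eqref{eq:Z} give, for $k\le n$,
\begin{equation}\label{eq:idr}
\frac{Z_{\id}(r)}Z\le Cn^5e^{r/2}\Big(\frac2{e\sqrt k}\Big)^{n-r}.
\end{equation}

\begin{lemma}\label{le:id}
If $k\le n^{3/4}$, then $\bP(\boldsymbol\pi\ne\id)\le C\exp(-cn/k)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Suppose that $\pi$ moves $m=k+1-f$ colours. By~\eqref{eq:Z}, we have $Z_\pi(r)\le Z_{\id}(r)\,a_f(r)/a_{k+1}(r)$. The last quotient is at most $1$ for every $r$, and for $r\ge2$ formula~\eqref{eq:a} gives
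\[
\frac{a_f(r)}{a_{k+1}(r)}\le\exp\Big(-\frac{mr(r-2)}{kr+1}\Big)\le\exp\Big(-\frac{m(r-2)}{k+1}\Big).
\]
For $r\le n/4$ the right-hand side of~\eqref{eq:idr} is at most $Cn^5e^{-n/10}$. At most $(k+1)^m$ permutations move exactly $m$ colours. Treating $r\le n/4$ and $r>n/4$ separately, we obtain
\[
\bP(\boldsymbol\pi\ne\id)\le C(k+1)!\,n^6e^{-n/10}+\sum_{m\ge2}\Big((k+1)\exp\Big(-\frac{n/4-2}{k+1}\Big)\Big)^m.
\]
The claim follows, since $\log(k+1)!=o(n)$ and $n/k\ge n^{1/4}$.
\end{proof}

For very large $k$ the identity is no longer typical, because colours that occur only on white leaves can be permuted freely. The decorations nevertheless remain small.

\begin{lemma}\label{le:M}
For all $k\le n$ and $t>0$ we have $\bP(M\ge t)\le Cn^7e^{-ct}$.
\end{lemma}

\begin{proof}
We may assume that $t\le n$. Call $\pi$ \emph{good} if it has $j+1$ fixed points with $j\ge\sqrt k$, and \emph{bad} otherwise.

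For good $\pi$, we compare a decoration of size $s$ with $s$ additional fixed hedra. The core has at most $3n^2$ vertices. By~\eqref{eq:F}, both $[z^s]F_\pi$ and $[z^s]G_\pi$ are at most $e(2\sqrt k)^s$. Marking a core vertex whose decoration has size $s$, we find for $1\le s\le n-r$ that
\[
Z\,\bP(\boldsymbol\pi=\pi,R=r,M=s)\le Cn^2(2\sqrt k)^s\,a_{j+1}(r)\,[z^{n-r-s}]F_\pi^{j(r+s)+1}G_\pi^{r+s}.
\]
Here we have increased the exponents of $F_\pi$ and $G_\pi$, which can only increase the coefficient. By~\eqref{eq:stirling}, $a_{j+1}(r)\le Cn^5(ej)^{-s}a_{j+1}(r+s)$. So the right-hand side is at most $Cn^7(2/e)^sZ_\pi(r+s)$. Summing over $r$, over good $\pi$ and over $s\ge t$ gives
\[
\bP(\boldsymbol\pi\text{ is good},\,M\ge t)\le Cn^7(2/e)^t.
\]

It remains to prove that $\bP(\boldsymbol\pi\text{ is bad})\le Ce^{-cn}$. The identity is good, so for $k\le8^6$ this follows from Lemma~\ref{le:id}. Let $k>8^6$. If $\pi$ is bad and has $f$ fixed points, then $a_f(r)\le Cn(e\sqrt k)^r$. As $e^{3/2}<5$, the bounds \eqref{eq:F} and~\eqref{eq:Z} yield
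\[
\sum_rZ_\pi(r)\le Cn^2(5\sqrt k)^n.
\]
On the other hand, let $m=\lceil k^{2/3}\rceil$. There are $(k-m)!\ge(k+1)!\,(k+1)^{-m-1}$ permutations that fix $[m+1]$ pointwise. By~\eqref{eq:stirling}, each of them satisfies $Z_\pi(n)\ge cn^{-4}(em)^n$. Since $k\le n$, we have $(k+1)^{m+1}\le C2^n$, and hence $Z\ge c\,(k+1)!\,n^{-4}(em/2)^n$. Therefore
\[
\bP(\boldsymbol\pi\text{ is bad})\le Cn^6\Big(\frac{10}{ek^{1/6}}\Big)^n\le Cn^62^{-n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:R}
We have $1\le\gamma_k\le1+C/k$. If $k=k_n\le n^{3/4}$, then $\gamma_kR/n\to1$ in probability.
\end{lemma}

\begin{proof}
Drmota and Jin \cite[Thm.~3]{DJ} showed that for each fixed $k$ we have $B(\rho_k)=1/k$, and that $u_{n,k}\,n^{5/2}\rho_k^n$ has a positive limit. Substituting $\rho_k$ into~\eqref{eq:B} gives
\begin{equation}\label{eq:crit}
ek\rho_kF(\rho_k)^k=1.
\end{equation}
In particular $\rho_k\le1/(ek)$. By~\eqref{eq:catalan} we get $B'(\rho_k^i)\le(1-4/e^2)^{-2}$ for $i\ge2$, which proves the first claim.

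For the second claim, Lemma~\ref{le:id} allows us to restrict to the event $\boldsymbol\pi=\id$. By passing to subsequences, we may assume that $k\to\infty$ or that $k$ is constant. In the first case $\gamma_k\to1$, and~\eqref{eq:idr} shows that $\bP(\boldsymbol\pi=\id,R\le(1-\epsilon)n)\to0$ for each $\epsilon>0$.

In the second case, let $X_1,X_2,\dots$ be independent with probability generating function $F(\rho_kz)/F(\rho_k)$. They have mean $(\gamma_k-1)/k$. They have a finite exponential moment, because $F$ converges for $|z|<\sqrt{\rho_k}$. By \eqref{eq:stirling}, \eqref{eq:Z} and \eqref{eq:crit}, uniformly in $r$,
\[
\bP(\boldsymbol\pi=\id,R=r)=O(n^{7/2})\,\bP(X_1+\dots+X_{kr+1}=n-r).
\]
If $|\gamma_kr-n|\ge\epsilon n$, the event on the right requires a deviation of at least $\epsilon n-O(1)$ from the mean. There are at most $kn+1$ summands, so by Chernoff's bound this is exponentially unlikely, uniformly in $r\le n$.
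\end{proof}

\section{Analysis of the three regimes}

When $R\ge1$, let $o$ be a uniform fixed hedron, and let $\sA$ be the tree on the fixed hedra obtained from the core and $o$ as in Lemma~\ref{le:lab}. Put
\[
L=\max|w(h,h')|,\qquad\beta_q^*=\max\beta_q(w(h,h')),
\]
where the maxima run over pairs of fixed hedra. If $R=0$, put $L=0$ and $\beta_q^*=1$. We abbreviate $\Di=\Di(\sU_{n,k})$ and $d=d_{\sU_{n,k}}$, and assume that $n\ge2$.

Cut a path between two hedra of $\sT$ at its first and last fixed hedron. The hedra before the first cut lie in a single decoration, and so do those after the second. If the path contains no fixed hedron, then all its hedra lie in a single decoration. So every word $w(g,g')$ has the form $w'w''w'''$, where $|w'|,|w'''|\le M$ and $w''$ is empty or is the word between two fixed hedra. By Lemmas~\ref{le:dist} and~\ref{le:ends}, for $1\le q<k$,
\begin{equation}\label{eq:upper}
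\Di\le1+\beta_q^*+\lfloor6M/q\rfloor.
\end{equation}

If $R\le1$, or if $\boldsymbol\pi$ fixes at most one colour, then $L\le1$ and $\beta_q^*=1$. Otherwise Lemma~\ref{le:dec} lets us apply Lemma~\ref{le:lab} to the core, conditionally on $\boldsymbol\pi$ and the set of fixed hedra. Lemma~\ref{le:lab}(1), the Cauchy--Schwarz inequality, Lemma~\ref{le:cayley} and~\eqref{eq:wA} then give
\begin{equation}\label{eq:L}
\bP(L\ge y)\le C\exp(-cy^2/n),\qquad y\ge0.
\end{equation}
The shape of the core determines $L$. So Lemmas~\ref{le:lab}(2) and~\ref{le:coupon}(1) and a union bound give, for integers $x\ge1$, $1\le q<k$ and real $\ell\ge0$,
\begin{equation}\label{eq:union}
\bP(\beta_q^*>x,\ L\le\ell)\le n^2\exp\Big(\frac{q\ell}k-xq\log\frac k{3q}\Big).
\end{equation}

\subsection{The tail bound and large dimensions}

\begin{proof}[Proof of Theorem~\ref{te:C}]
If $\Di\ge x+2$, then by Lemma~\ref{le:dist} and~\eqref{eq:trivial} some word $w(g,g')$ is longer than $kx$. This is impossible if $kx>n$. So let $y=kx/n\le1$, and put
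\[
E=\frac{(kx\Lambda)^2}n=ny^2\Lambda^2,\qquad\Theta=ny^{3/2}.
\]
We may assume that $E\ge1$, and then $\Theta\ge n^{1/4}\Lambda^{-3/2}\ge n^{1/4}(1+\log n)^{-3/2}$. Since $\Lambda\le1+\log(1/y)$, we also have $E\le C\Theta$. Hence any term of the form $Cn^7e^{-c\Theta}$ is bounded by one of the form $Ce^{-cE}$.

Suppose that $\Lambda<14$. Every word has length at most $L+2M$, so
\[
\bP(\Di\ge x+2)\le\bP(L\ge kx/2)+\bP(M\ge kx/4).
\]
As $kx\ge\Theta$, the claim follows from~\eqref{eq:L} and Lemma~\ref{le:M}.

Suppose that $\Lambda\ge14$, and let $q=\lceil k\sqrt y\,\rceil$. Then $qx\ge\Theta$ and
\[
k/q\ge\tfrac12\min(k,y^{-1/2})\ge\tfrac12e^{(\Lambda-1)/2}.
\]
Thus $q<k$ and $\log(k/(3q))\ge\Lambda/3$. If $\Di\ge x+2$ and $M<qx/12$, then~\eqref{eq:upper} forces $\beta_q^*>\lceil x/2\rceil$. Applying~\eqref{eq:union} with $\ell=kx\Lambda/12$, we obtain
\[
\bP(\Di\ge x+2)\le\bP(M\ge qx/12)+\bP(L>kx\Lambda/12)+n^2\exp(-qx\Lambda/12).
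\]
By Lemma~\ref{le:M} and~\eqref{eq:L}, each term is at most $Ce^{-cE}$.
\end{proof}

We record a consequence. For all $n,k,x\ge1$,
\begin{equation}\label{eq:exp}
\bP(\Di\ge x+2)\le C\exp(-c\,xkH_k/\sqrt n).
\end{equation}
To see this, let $s=xkH_k/\sqrt n$ and assume $kx\le n$. If $kx\le n^{3/4}$, then $\Lambda\ge1+\frac14\log k\ge H_k/4$, so $E\ge s^2/16\ge(s-1)/16$. Otherwise $kx/\sqrt n\ge n^{1/4}\ge cH_k$, so $E\ge cs$.

\begin{proof}[Proof of Theorem~\ref{te:B}(2)]
We have $\Di\ge2$ because $n\ge2$. Now take $x=1$ in~\eqref{eq:exp}.
\end{proof}

\subsection{The Brownian regime}

Throughout this subsection and the next we assume $k\log k=O(\sqrt n)$. By Lemmas~\ref{le:id}, \ref{le:M} and~\ref{le:R}, with high probability $\boldsymbol\pi=\id$ and $M\le\log^2n$, and $\gamma_kR/n\to1$ in probability. We work on the event $\boldsymbol\pi=\id$. Let $\mu_\sA$ be the uniform measure on the vertices of $\sA$. Since $R\to\infty$ in probability, Lemmas~\ref{le:cayley} and~\ref{le:lab}(1) yield
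\begin{equation}\label{eq:A}
(\sA,R^{-1/2}d_\sA,\mu_\sA)\convdis(\cT,d_\cT,\mu_\cT).
\end{equation}

Root $\sT$ at $o$. Each hedron $g\ne o$ has exactly one vertex $v(g)$ outside its parent front. The map $g\mapsto v(g)$ is a bijection from the hedra other than $o$ to the vertices not contained in $o$.

\begin{proof}[Proof of the convergence in Theorem~\ref{te:A}]
Fix $b>0$ and $0<\epsilon\le1$. Condition on $o$ and the shape of the core, and suppose that $L\le b\sqrt n$. Apply Lemma~\ref{le:coupon}(2) with $t=b\sqrt n$ to all pairs of fixed hedra. The total error probability is at most $3n^2\exp(-\epsilon^2b\sqrt n/(32k))$. This tends to zero, because $k=o(\sqrt n/\log n)$. As $b$ and $\epsilon$ are arbitrary and $kH_k=o(\sqrt n)$, it follows from \eqref{eq:wA} and~\eqref{eq:L} that
\begin{equation}\label{eq:lln}
\max_{h,h'\in\sA}\big|kH_k\,\beta(w(h,h'))-d_\sA(h,h')\big|=o_p(\sqrt n).
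\end{equation}

Define a surjection $p$ from the vertices of $\sU_{n,k}$ onto those of $\sA$ as follows. It sends the vertices of $o$ to $o$, and it sends $v(g)$ to the first fixed hedron on the path from $g$ to $o$. The word between $g$ and $p(v(g))$ has length at most $M$. By Lemma~\ref{le:dist} and~\eqref{eq:trivial}, every vertex $u$ is thus within distance $M/k+2$ of each vertex of $p(u)$. Hence
\[
\big|d(u,v)-\beta(w(p(u),p(v)))\big|\le2M/k+5
\]
for all vertices $u,v$. We have $kH_k(2M/k+5)=o_p(\sqrt n)$ and $c_kn^{-1/2}=(1+o_p(1))\,kH_kR^{-1/2}$. Together with~\eqref{eq:lln} and~\eqref{eq:A}, this gives
\[
\max_{u,v}\big|c_kn^{-1/2}d(u,v)-R^{-1/2}d_\sA(p(u),p(v))\big|=o_p(1).
\]
Let $\nu$ be the image of $\mu_{n,k}$ under $p$. The graph of $p$ is a correspondence with distortion $o_p(1)$ that supports a coupling of $\mu_{n,k}$ and $\nu$. So the Gromov--Hausdorff--Prokhorov distance between the rescaled $k$-tree and $(\sA,R^{-1/2}d_\sA,\nu)$ is $o_p(1)$; see \cite[Sec.~6]{Mi}.

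It remains to compare $\nu$ with $\mu_\sA$. Let $Q$ be a set of fixed hedra that is determined by the core and $o$. Since $\boldsymbol\pi=\id$, only white vertices have non-empty decorations. Thus
\[
(n+k)\,\nu(Q)=|Q|+k\mathbf 1_{o\in Q}+Y_Q,
\]
where $Y_Q$ is the total size of the decorations of the $k|Q|+\mathbf 1_{o\in Q}$ white children of elements of $Q$. Condition on the core, on $o$ and on the multiset of decoration sizes. By Lemma~\ref{le:dec}, $Y_Q$ is then the sum of a sample without replacement from $kR+1$ numbers in $[0,M]$ with total $n-R$. Its mean is $(n-R)|Q|/R+O(n/R)$. Its variance is at most the sum of the squares of these numbers, which is at most $nM$. Chebyshev's inequality gives $\nu(Q)-\mu_\sA(Q)=o_p(1)$.

By~\eqref{eq:A}, for each $\epsilon>0$ we can partition $\sA$ into a stochastically bounded number of such sets $Q$, each of diameter at most $\epsilon\sqrt R$. So the Prokhorov distance between $\nu$ and $\mu_\sA$ on $(\sA,R^{-1/2}d_\sA)$ is at most $\epsilon+o_p(1)$. The convergence now follows from~\eqref{eq:A}.
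\end{proof}

\subsection{The critical window}

When $k$ has order $\sqrt n/\log n$, the union bound behind~\eqref{eq:lln} no longer applies. However, we only need two-sided estimates for finitely many pairs. For the remaining pairs, the one-sided bound~\eqref{eq:union} is enough.

\begin{proof}[Proof of Theorem~\ref{te:B}(1)]
Here $k\sim2a\sqrt n/\log n$ and $kH_k\sim a\sqrt n$. By Lemma~\ref{le:R}, $R/(n+k)\to1$ in probability. Let $h_1,\dots,h_m$ be independent uniform fixed hedra. We may couple them with $v_1,\dots,v_m$ so that with high probability $v_i=v(h_i)$ for all $i$. Each vertex of $\sA$ has at most $\Di(\sA)+1=o_p(R)$ ancestors, counting itself. So with high probability no $h_i$ is an ancestor of any $h_j$ with $j\ne i$. The path from $h_i$ to $h_j$ then starts with the parent front of $h_i$ and ends with that of $h_j$. By Lemma~\ref{le:dist}, with high probability
\begin{equation}\label{eq:exact}
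d(v_i,v_j)=1+\beta(w(h_i,h_j))\qquad\text{for all }i<j.
\end{equation}

By \eqref{eq:wA} and~\eqref{eq:A},
\begin{equation}\label{eq:joint}
\frac1{kH_k}\Big(L,\big(|w(h_i,h_j)|\big)_{i<j}\Big)\convdis\frac1a\Big(\Di(\cT),\big(d_\cT(\xi_i,\xi_j)\big)_{i<j}\Big).
\end{equation}
By Lemma~\ref{le:cayley}, almost surely no coordinate of the limit is an integer. Choose a pair of fixed hedra whose word has length $L$, as a function of the shape of the core. Let $w$ be the word of this pair or of one of the pairs $(h_i,h_j)$. Apply Lemma~\ref{le:coupon}(2) with $t=b\sqrt n$, first taking $b$ large and then $\epsilon$ small. The error probability tends to zero because $\sqrt n/k\to\infty$. In view of~\eqref{eq:joint}, we obtain that with high probability
\[
\beta(w)=\lceil|w|/(kH_k)\rceil.
\]
This determines the distances in~\eqref{eq:exact}. By Lemma~\ref{le:dist}, it also shows that $\Di\ge1+\lceil L/(kH_k)\rceil$ with high probability.

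For the matching upper bound, fix an integer $x\ge1$ and $0<\epsilon<1$. Put $q=\lceil k^{\epsilon/(2x)}\rceil$. For large $n$ this is smaller than $k$ and larger than a fixed positive power of $n$. In particular $6M<q$ with high probability. Furthermore,
\[
(x-\epsilon)H_k-x\log\frac k{3q}=-\frac\epsilon2\log k+O(1).
\]
So \eqref{eq:upper} and~\eqref{eq:union} give, for large $n$,
\[
\bP\big(\Di>x+1,\ L\le(x-\epsilon)kH_k\big)\le\bP(6M\ge q)+n^2e^{-q}\to0.
\]
By~\eqref{eq:joint}, the sequence $L/(kH_k)$ is tight, and the limiting probability that it lies within $\epsilon$ of an integer tends to zero with $\epsilon$. Summing the last bound over finitely many $x$, we conclude that with high probability
\[
\Di=1+\lceil L/(kH_k)\rceil.
\]
The assertion follows from~\eqref{eq:joint} and the continuous mapping theorem.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

We now prove the second assertion of Theorem~\ref{te:A}. If $k\log k/\sqrt n$ does not tend to zero, then along a subsequence it tends to some $a\in(0,\infty]$. By Theorem~\ref{te:B}, there is an $N$ such that, along this subsequence, the metric of $\sU_{n,k}$ takes at most $N$ values with probability at least $1/2$. Rescaling does not affect this property. The set of values of the metric depends continuously on a compact metric space, so the spaces with at most $N$ values form a closed set in the Gromov--Hausdorff topology. By the Portmanteau theorem, any distributional limit lies in this set with probability at least $1/2$. But the distances in $\cT$ almost surely fill a non-degenerate interval. This completes the proof of Theorem~\ref{te:A}.

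Next we verify the claim about moments. Since $\gamma_k$ is bounded, \eqref{eq:exp} shows that $c_kn^{-1/2}\Di$ has uniformly exponential tails when $k\log k=o(\sqrt n)$. It shows the same for $\Di$ itself in the setting of Theorem~\ref{te:B}. So all powers of these variables are uniformly integrable, and the moments of the diameter and of the distances between uniform vertices converge in the respective limit theorems.

Finally, consider the uniform $k$-tree with vertex set $[n+k]$. It is isomorphic to a given $k$-tree $K$ with probability proportional to $1/|\mathrm{Aut}(K)|$. An automorphism of $K$ that fixes every hedron and every colour is trivial, so $K$ arises from exactly $n!(k+1)!/|\mathrm{Aut}(K)|$ coding trees. Up to isomorphism, the labelled model is therefore $K(\sT)$ for a uniform coding tree $\sT$. This is the situation of the present section with $\boldsymbol\sigma=\id$, $\boldsymbol\pi=\id$, $R=n$ and $M=0$. The same proofs yield Theorems~\ref{te:A}, \ref{te:B} and~\ref{te:C} for labelled $k$-trees, with $kH_k$ in place of $c_k$.

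\end{document}
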